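\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\s}{\mathsf{Spec}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\OEpi}{\mathsf{OEpi}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Seq}{\mathsf{Seq}}
\newcommand{\Tow}{\mathsf{Tow}}
\newcommand{\tow}{\mathsf{tow}}
\newcommand{\DP}{\mathsf{RMod}^{\mathsf{dp}}}
\newcommand{\RMod}{\mathsf{RMod}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Sym}{\mathsf{Sym}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\DI}{\mathsf{DI}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\poly}[1]{\mathsf{Poly}^{\leq #1}}
\DeclareMathOperator{\nat}{\mathsf{nat}}
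\DeclareMathOperator{\map}{\mathsf{map}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\fib}{\mathsf{fib}}
\DeclareMathOperator{\Tot}{\mathsf{Tot}}
\DeclareMathOperator{\Cofree}{\mathsf{Cofree}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Koszul self-duality and a classification of infinite Weiss towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Arone's conjecture that the category of orthogonal surjections is Koszul self-dual up to a twist, and show that its Koszul dual consists of all natural operations on the stable Weiss derivatives. This identifies the coalgebras by which Malin and Taggart classify polynomial functors with explicit divided power modules. We then extend their classification to infinite degree. Divided power modules classify all formal Weiss towers of chain complexes or $\MSO$-modules, and all towers of spectra whose derivatives satisfy a subquadratic connectivity bound. By the Segal conjecture, they do not classify all towers of spectra. They classify convergent functors under a linear connectivity bound, and no weaker bound suffices.
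\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

\subsection{Background}
Let $\Vect$ be the category of finite-dimensional real inner product spaces and linear isometric embeddings. Weiss calculus~\cite{Weiss} assigns to a functor $F:\Vect\to\s$ a tower
\[
F\longrightarrow \cdots\longrightarrow P_nF\longrightarrow\cdots\longrightarrow P_1F\longrightarrow P_0F
\]
of polynomial approximations. Its $n$-th layer is determined by a Borel $O(n)$-spectrum $\partial_nF$. To classify Weiss towers is to say what structure on $\partial_\ast F$ glues the layers together.

Arone and Ching~\cite{ACClass,ACCross} studied this problem in Goodwillie calculus, and Malin and Taggart~\cite{MT} brought their methods to Weiss calculus. They proved that $\partial_\ast F$ is a right module over the Koszul dual $K(\OEpi)$ of the category $\OEpi=\Vect^\op$ \cite[Theorem 6.3.6]{MT}. For each finite $n$ they obtained an equivalence
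\begin{equation}\label{eq: MT}
\poly{n}(\Vect,\s)\simeq \mathsf{CoAlg}^{\leq n}_{\partial_\ast\Phi}
\end{equation}
between $n$-polynomial functors and $n$-truncated coalgebras, where $\Phi$ is right adjoint to $\partial_\ast$ \cite[Theorem 7.4.4]{MT}. Barnes, K\k{e}dziorek and Taggart~\cite{BKT} have since described $n$-polynomial functors as diagrams on $\OEpi_{\leq n}$. Their description uses cross-effects in place of derivatives and, as they point out, restriction of diagrams does not compute the Weiss tower.

These results leave two questions. The first is what $K(\OEpi)$ and the comonad $\partial_\ast\Phi$ are. A conjecture of Arone \cite[\S1.4]{MT} predicts that $K(\OEpi)$ is a Thom category over $\OEpi$. The second is whether \eqref{eq: MT} holds for $n=\infty$.

\subsection{Main results}
We address both questions. Write $\St(V,W)$ for the Stiefel manifold of isometric embeddings $V\to W$. Let $\Sym(V)$ and $\Ad(V)$ be the spaces of symmetric and skew-symmetric endomorphisms of $V$, and put
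\[
\chi(V)=\Sym(V)-\Ad(V).
\]
This is a virtual representation of $O(V)$ of dimension $\dim V$.

\subsection*{Koszul self-duality}
Let $\langle\partial_i\rangle$ be the spectral category of the functors $\partial_i$ and all natural transformations between them. Part (1) of the first theorem was expected by Malin and Taggart, and part (2) is Arone's conjecture; see also Remark~\ref{rem: sections}.

\begin{xxthm}[Theorem~\ref{thm: self duality}]\label{A}\leavevmode
\begin{enumerate}
\item The action on the derivatives gives an equivalence $K(\OEpi)^\op\simeq\langle\partial_i\rangle$.
\item The category $K(\OEpi)$ is a Thom category over $\OEpi$, with mapping spectra
\[
K(\OEpi)(W,V)\simeq \St(V,W)^{\Ad(E)-\Sym(E)},
\]
where $E$ is the bundle of orthogonal complements.
\item There is an equivalence $\RMod_{K(\OEpi)}\simeq\Fun(\Vect,\s)$ which carries $\partial_\ast F$ to the \emph{Nakayama transform}
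\[
\nu F(W)=\int^{V\in\Vect}\St(W,V)_+^\vee\wedge F(V)\simeq S^{\chi(W)}\wedge\partial_{\dim W}F.
\]
\end{enumerate}
\end{xxthm}

Thus the twisted derivatives of a functor on $\Vect$ form another functor on $\Vect$. The structure maps of such a functor $N$ have the form $N(\R^i)\to N(\R^j)^{hO(j-i)}$. A \emph{divided power module} is a module with a coherent lift of these maps through the norm (Definition~\ref{def: dp}). Let $\Perf$ be the category of functors which vanish in large dimensions and whose value at each $\R^n$ is a compact Borel $O(n)$-spectrum.

\begin{xxthm}[Theorems~\ref{thm: finite} and~\ref{thm: comonad}]\label{B}
The transform $\nu$ is an equivalence from compact functors to $\Perf$, so that $\Fun(\Vect,\s)\simeq\mathsf{Ind}(\Perf)$. The comonad $\partial_\ast\Phi$ on orthogonal sequences is given by
\[
(\partial_\ast\Phi X)_i\simeq\bigoplus_{j\geq i}\big(S^{\Sym(\R^{j-i})}\wedge X_j\big)_{hO(j-i)},
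\]
and its coalgebras are the divided power modules.
\end{xxthm}

\subsection*{Infinite towers}
For $n=\infty$, the left side of \eqref{eq: MT} can be read in two ways. The first is the category of \emph{formal towers}, that is, sequences of $n$-polynomial functors $T_n$ with equivalences $P_{n-1}T_n\simeq T_{n-1}$. Call an orthogonal sequence $X$ \emph{subquadratic} if, for every $\epsilon>0$, the spectrum $X_n$ is $(-\epsilon n^2)$-connective for all large $n$. Call it \emph{admissible} if it lies in the thick subcategory generated by the subquadratic sequences and the sequences $\MSO\wedge Y$, with $Y$ arbitrary.

\begin{xxthm}[Theorems~\ref{thm: towers} and~\ref{thm: segal}, Corollary~\ref{cor: linear}]\label{C}\leavevmode
\begin{enumerate}
\item Formal towers with admissible derivatives are equivalent to admissible divided power modules.
\item With coefficients in chain complexes over any ring, or in $\MSO$-modules, formal towers are equivalent to divided power modules. No finiteness or connectivity is assumed.
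\item There is a formal tower of spectra, each of whose derivatives is a compact Borel spectrum, which does not come from a divided power module.
\end{enumerate}
\end{xxthm}

The second reading is the category of \emph{convergent} functors, those with $F\simeq\lim_nP_nF$. Call $X$ \emph{linearly bounded} if there is a $\rho$ such that $X_n$ is $(-\rho n)$-connective for all large $n$. Truncated sequences are linearly bounded, so the next theorem contains \eqref{eq: MT} for orthogonal sequences.

\begin{xxthm}[Theorems~\ref{thm: convergent} and~\ref{thm: sharp}]\label{D}
The derivatives give an equivalence between convergent functors with linearly bounded derivatives and linearly bounded divided power modules.

This range is optimal. If $c:\mathbb{N}\to\mathbb{Z}$ satisfies $\liminf c(n)/n=-\infty$, then there is a divided power module $X$, with each $X_n$ being $c(n)$-connective, which is not the module of derivatives of any functor.
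\end{xxthm}

\subsection{Comparison with earlier work}
The homotopy types of the derivatives of representable functors and the formula for $\Phi$ appear in \cite[\S5.3, \S7.5]{MT}. We rederive them because we need their naturality. The other input to Theorem~\ref{A} is the calculation of natural transformations between the functors $S^{n(-)}$ in \cite{ADL,BKT}.

Theorem~\ref{A} has precedents for the category $\mathsf{FI}$ of finite sets and injections. In characteristic zero, Sam and Snowden~\cite{SS} found a Koszul self-duality for $\mathsf{FI}$-modules, and Gan, Li and Xi~\cite{GLX} studied their Nakayama functor. Arro~\cite{Arro} showed that the Taylor coefficients of an $\mathsf{FI}$-object form an $\mathsf{FI}$-object. Divided power right modules occur in Goodwillie calculus in \cite{ACClass,Malin}, and the idea of defining divided powers by extension from compact objects is used in \cite{BCN}.

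The positive half of Theorem~\ref{D} is the counterpart of Arone and Ching's classification of analytic functors \cite[Theorem 3.92]{ACCross}. The proof of Theorem~\ref{C} uses two features of vector spaces which finite sets lack. The dimension of $\Sym(\R^n)$ is quadratic in $n$, and the Grassmannian of $2$-planes carries a suitable vector bundle of Euler number $\pm1$.

\subsection{Open questions}
Theorem~\ref{C}(3) shows that part (1) needs some hypothesis, but we do not know whether the subquadratic bound is optimal. Theorem~\ref{D} determines the connectivity bounds which guarantee that a tower comes from a functor. It does not decide this for an individual tower outside the linear range.

\subsection{Notation}
\begin{itemize}
\item We write $\E=\Fun(\Vect,\s)=\RMod_{\OEpi}$, and $\Seq=\prod_n\s^{BO(n)}$ for the category of orthogonal sequences. The truncations of a sequence $X$ are $X^{\leq m}$ and $X^{>m}$.
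\item Mapping spectra are written $\nat$ in functor categories and $\map$ elsewhere. The superscript $\omega$ denotes compact objects, and $\vee$ denotes the Spanier--Whitehead dual.
\item The representable functors are $R_V=\Sigma^\infty_+\St(V,-)$. Thus $R_0$ is the constant functor $\Sph$. Smash products of functors are formed objectwise.
\item We abbreviate $\R^n$ to $n$ in expressions such as $R_n$, $\St(n,V)$ and $\Sym(n)$. The functor $S^{n(-)}$ sends $W$ to $\Sigma^\infty S^{\R^n\otimes W}$.
\end{itemize}

\subsection{Conventions}\label{subsection: conventions}
We work with $\infty$-categories throughout, and identify left and right group actions by inversion. A spectrum is $k$-connective if its homotopy groups vanish below degree $k$. We use two standard facts about a compact Lie group $G$ with adjoint representation $\Ad$.
\begin{itemize}
\item The norm $(S^{\Ad}\wedge A)_{hG}\to A^{hG}$ is natural in $A\in\s^{BG}$. It is an equivalence if $A$ is the smash product of a compact object with an arbitrary one \cite{Klein}, \cite[\S I.4]{NS}.
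\item Let $M$ be a closed $G$-manifold and $\eta$ a virtual $G$-vector bundle over $M$. Atiyah duality identifies the spectrum of sections $\lim_{x\in M}S^{\eta_x}$ with $M^{\eta-TM}$, equivariantly. Applied to the $G\times G$-manifold $G$, it gives a natural equivalence of Borel $G$-spectra
\begin{equation}\label{eq: atiyah}
\map_G(A,\Sigma^\infty_+G)\simeq S^{\Ad}\wedge A^\vee.
\end{equation}
It also shows that duals of compact Borel $G$-spectra are compact.
\end{itemize}

\section{Weiss calculus}

In this section we state the results from the literature that we need, and describe the right adjoint of the derivatives.

\subsection{Polynomial functors}
A functor $F$ is $n$-polynomial if
\[
F(V)\longrightarrow\tau_nF(V)=\lim_{0\neq U\subseteq\R^{n+1}}F(V\oplus U)
\]
is an equivalence for all $V$. Such functors form a full subcategory $\poly n\subseteq\E$, and $\poly{n}\subseteq\poly{n+1}$. We put $P_{-1}=0$.

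\begin{thm}[Weiss, Barnes--Oman, Barnes--K\k{e}dziorek--Taggart]\label{thm: input}\leavevmode
\begin{enumerate}
\item The subcategory $\poly n$ is closed under limits and colimits, and $P_n=\colim_k\tau_n^k$ is left adjoint to its inclusion. The functor $P_0F$ is constant with value $\colim_dF(\R^d)$.
\item The functor $H_n(A)=(S^{n(-)}\wedge A)_{hO(n)}$ is an equivalence from $\s^{BO(n)}$ to the category of $n$-polynomial functors annihilated by $P_{n-1}$.
\item A functor is $n$-polynomial if and only if it is left Kan extended from the spaces of dimension at most $n$.
\item The functors $S^{k(-)}$ are compact in $\E$, and those with $k\leq n$ generate $\poly n$. The canonical map $\Sigma^\infty_+\St(V,W)\to\nat(S^{V\otimes(-)},S^{W\otimes(-)})$ is an equivalence.
\end{enumerate}
\end{thm}

For (1) and (2), see \cite[Theorems 6.3 and 7.3]{Weiss}, \cite[\S11]{BO} and \cite[Lemma 2.4, Theorem C]{BKT}. Part (3) is \cite[Theorem B]{BKT}, and (4) is contained in \cite[Lemmas 2.6 and 3.5]{BKT} and their proofs. The derivatives are defined by
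\[
D_nF=\fib(P_nF\to P_{n-1}F)\simeq H_n(\partial_nF).
\]

\begin{cor}\label{cor: fourier}
The Fourier transform
\[
\mathcal F:\E\longrightarrow\Fun(\Vect^\op,\s),\qquad \mathcal F(G)(V)=\nat(S^{V\otimes(-)},G),
\]
is an equivalence.
\end{cor}
\begin{proof}
Every $R_V$ is polynomial by (3), so by (4) the functors $S^{V\otimes(-)}$ are compact generators of $\E$. The left adjoint of $\mathcal F$ sends the compact generators $\Sigma^\infty_+\St(-,V)$ to these functors. By (4), it induces equivalences on the mapping spectra between them.
\end{proof}

\begin{lem}[Weiss]\label{lem: agreement}
Let $G\in\E$, and suppose there is a $b$ such that $G(V)$ is $((n+1)\dim V-b)$-connective whenever $\dim V$ is large. Then $P_nG\simeq0$.
\end{lem}
\begin{proof}
The functor $\tau_n^kG$ depends only on the values of $G$ in dimensions at least $k$. We may therefore replace the values in small dimensions by zero, and assume that the estimate holds for all $V$. For space-valued functors, \cite[Lemma e.3]{WeissErr} states that $\tau_n$ improves such an estimate by one. Applying this to $\Omega^\infty\Sigma^NG$ shows that $\Omega^\infty\Sigma^NP_nG$ is contractible for every $N$.
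\end{proof}

\subsection{The rank filtration}
For a Borel $O(n)$-spectrum $A$, put
\[
\Phi_n(A)=(R_n\wedge S^{\Sym(n)}\wedge A)_{hO(n)}.
\]
This is the left Kan extension of $S^{\Sym(n)}\wedge A$ along $BO(n)\to\Vect$. It is $n$-polynomial and vanishes in dimensions less than $n$. As in \cite{MT}, let $\DI_n(W)\subseteq S^{nW}$ be the one-point compactification of the space of non-injective linear maps $\R^n\to W$.

\begin{lem}\label{lem: rank}
The functor $S^{V\otimes(-)}$ has a finite filtration, natural in $V$, whose $r$-th quotient is $\Phi_r(\Sigma^\infty_+\St(r,V))$. There is also a natural cofiber sequence
\begin{equation}\label{eq: DI}
(\DI_n\wedge A)_{hO(n)}\longrightarrow H_n(A)\longrightarrow\Phi_n(A)
\end{equation}
whose first term is $(n-1)$-polynomial.
\end{lem}
\begin{proof}
Filter the one-point compactification of $V\otimes W\cong\Hom(V,W)$ by rank. The stages are compact semialgebraic sets, so the inclusions are cofibrations. By polar decomposition, a map of rank $r$ can be written as $f\exp(s)g^\ast$ with
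\[
(f,s,g)\in\St(r,W)\times\Sym(r)\times\St(r,V),
\]
uniquely up to the free action of $O(r)$. This identifies the quotients, naturally in $V$ and $W$. For $V=\R^n$, the top quotient is $O(n)$-equivariantly $R_n\wedge S^{\Sym(n)}$. The preceding stage is $\DI_n$, which is therefore $(n-1)$-polynomial. Now smash with $A$ and take homotopy orbits.
\end{proof}

\begin{prop}[cf.\ {\cite[\S7.5]{MT}}]\label{prop: adjoint}
The functor $\Phi_n$ is right adjoint to $\partial_n:\E\to\s^{BO(n)}$. Hence the right adjoint of $\partial_\ast:\E\to\Seq$ is
\[
\Phi(X)=\prod_n\Phi_n(X_n)\simeq\bigoplus_n\Phi_n(X_n).
\]
\end{prop}
\begin{proof}
Consider the natural maps
\[
\nat(F,\Phi_nA)\longleftarrow\nat(P_nF,\Phi_nA)\longrightarrow\nat(D_nF,\Phi_nA)\longleftarrow\nat(D_nF,H_nA).
\]
The first is an equivalence because $\Phi_nA$ is $n$-polynomial. The second is an equivalence because $P_{n-1}F$ is left Kan extended from dimensions in which $\Phi_nA$ vanishes. The third is an equivalence by \eqref{eq: DI}, since $P_{n-1}D_nF\simeq0$. The last term is $\map_{O(n)}(\partial_nF,A)$ by Theorem~\ref{thm: input}(2). The sum and the product agree because only finitely many terms are nonzero at each $V$.
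\end{proof}

\section{Koszul self-duality}

We now prove Theorem~\ref{A}. The point is that the Fourier transform carries trivial modules to twisted duals of representable functors.

\subsection{The Nakayama transform}
Colimit-preserving functors $\E\to\s$ are equivalent to functors $M:\Vect^\op\to\s$, by means of the pairing
\[
M\otimes F=\int^{V}M(V)\wedge F(V),\qquad M\otimes R_V\simeq M(V).
\]
The spectrum $\St(W,V)_+^\vee$ is covariant in $W$ and contravariant in $V$. We write
\[
I^W=\St(W,-)_+^\vee\in\Fun(\Vect^\op,\s),\qquad I_V=\St(-,V)_+^\vee\in\E.
\]

\begin{definition}
The \emph{Nakayama transform} $\nu:\E\to\E$ is given by $\nu F(W)=I^W\otimes F$. It preserves colimits, and $\nu R_V\simeq I_V$.
\end{definition}

\begin{prop}\label{prop: nakayama}
There is a natural equivalence of Borel $O(n)$-spectra
\[
\nu F(\R^n)\simeq S^{\chi(n)}\wedge\partial_nF.
\]
\end{prop}
\begin{proof}
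We compare right adjoints. By the Yoneda lemma, the right adjoint of the left side sends $A$ to the functor
\[
V\longmapsto\map_{O(n)}(\St(n,V)_+^\vee,A)\simeq(\St(n,V)_+\wedge A)^{hO(n)}.
\]
Since $\St(n,V)$ is a closed free $O(n)$-manifold, the norm identifies this functor with $(R_n\wedge S^{\Ad(n)}\wedge A)_{hO(n)}=\Phi_n(S^{-\chi(n)}\wedge A)$. By Proposition~\ref{prop: adjoint}, this is the right adjoint of the right side.
\end{proof}

Let $\mathsf{Triv}_n\in\E$ be the functor with value $\Sigma^\infty_+O(n)$ in dimension $n$ and zero elsewhere. Right multiplication gives an action of $O(n)$ on this object.

\begin{lem}\label{lem: fourier triv}
There is an $O(n)$-equivariant equivalence $\mathcal F(\mathsf{Triv}_n)\simeq S^{-\chi(n)}\wedge I^n$.
\end{lem}
\begin{proof}
We have $\nat(\Phi_rB,\mathsf{Triv}_n)\simeq\map_{O(r)}(S^{\Sym(r)}\wedge B,\mathsf{Triv}_n(\R^r))$, which vanishes for $r\neq n$. Lemma~\ref{lem: rank} and \eqref{eq: atiyah} therefore give equivariant equivalences
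\begin{align*}
\nat(S^{V\otimes(-)},\mathsf{Triv}_n)&\simeq\map_{O(n)}\big(S^{\Sym(n)}\wedge\St(n,V)_+,\Sigma^\infty_+O(n)\big)\\
&\simeq S^{\Ad(n)-\Sym(n)}\wedge\St(n,V)_+^\vee,
\end{align*}
natural in $V$.
\end{proof}

\subsection{The Koszul dual as a Thom category}
We recall two definitions from \cite[Remark 4.1.3, Definition 6.3.1]{MT}. Let $\mathcal T\subseteq\E$ be the full spectral subcategory on the objects $\mathsf{Triv}_n$. Then $K(\OEpi)=\mathcal T^\op$, so a right $K(\OEpi)$-module is a spectral functor $\mathcal T\to\s$. In our notation, the module of derivatives of $F$ is
\begin{equation}\label{eq: MT module}
\mathcal T\longrightarrow\s,\qquad T\longmapsto\mathcal F(T)\otimes F.
\end{equation}

\begin{definition}
Let $\OEpi^\chi$ be the full spectral subcategory of $\E$ on the objects $S^{\chi(V)}\wedge R_V$, each with its diagonal action of $O(V)$.
\end{definition}

By the Yoneda lemma,
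\[
\OEpi^\chi(W,V)\simeq\St(V,W)_+\wedge\map(S^{\chi(W)},S^{\chi(V)}).
\]
Composition is the smash product of composition in $\OEpi$ with composition of maps of spheres. Thus $\OEpi^\chi$ is the Thom category of a category enriched in stable spherical fibrations over the mapping spaces of $\OEpi$: the fibration over $\St(V,W)$ is constant with fiber $S^{\chi(V)-\chi(W)}$.

A point of $\St(V,W)$ gives a decomposition $W=V\oplus E$. Both $\Sym(W)$ and $\Ad(W)$ then have cross term $V\otimes E$. Cancelling it identifies $\chi(V)-\chi(W)$ with $\Ad(E)-\Sym(E)$ as $O(V)\times O(W)$-equivariant virtual bundles over $\St(V,W)$.

\begin{thm}\label{thm: self duality}\leavevmode
\begin{enumerate}
\item The functor $K(\OEpi)^\op\to\langle\partial_i\rangle$ defined by \eqref{eq: MT module} is an equivalence.
\item There is an equivalence of spectral categories $K(\OEpi)\simeq\OEpi^\chi$ which respects the actions of the groups $O(n)$ on the objects.
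\item There is an equivalence $\RMod_{K(\OEpi)}\simeq\E$ which smashes the $n$-th term of the underlying sequence with $S^{\chi(n)}$ and carries $\partial_\ast F$ to $\nu F$, naturally in $F$.
\end{enumerate}
\end{thm}
\begin{proof}
The derivatives preserve colimits, so $\langle\partial_i\rangle$ is a full subcategory of $\Fun(\Vect^\op,\s)$. By \eqref{eq: MT module}, the functor in (1) is the restriction of $\mathcal F$ to $\mathcal T$. It is fully faithful by Corollary~\ref{cor: fourier}. It sends $\mathsf{Triv}_n$ to $\partial_n$ by Lemma~\ref{lem: fourier triv} and Proposition~\ref{prop: nakayama}. This proves (1).

Objectwise duality is a contravariant equivalence between functors $\Vect^\op\to\s^\omega$ and functors $\Vect\to\s^\omega$. By Lemma~\ref{lem: fourier triv}, the functor $T\mapsto\mathcal F(T)^\vee$ is therefore a fully faithful functor $\mathcal T^\op\to\E$ which sends $\mathsf{Triv}_n$ equivariantly to $S^{\chi(n)}\wedge R_n$. This proves (2).

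Duality and the Yoneda lemma also show that $W\mapsto I^W$ identifies $\Sigma^\infty_+\Vect$ with a full spectral subcategory of $\Fun(\Vect^\op,\s)$. Each $\mathcal F(\mathsf{Triv}_n)$ is a shift of $I^n$, so these two families generate the same thick subcategory $\mathcal D$. Restriction to the two families gives equivalences
\[
\RMod_{K(\OEpi)}\xleftarrow{\ \simeq\ }\Fun^{\mathsf{ex}}(\mathcal D,\s)\xrightarrow{\ \simeq\ }\E.
\]
Their effect on underlying sequences is given by Lemma~\ref{lem: fourier triv}. The exact functor $(-)\otimes F$ restricts to \eqref{eq: MT module} on the left and to $\nu F$ on the right.
\end{proof}

\begin{rem}\label{rem: sections}
Arone's conjecture also predicts a description of $K(\OEpi)$ by spectra of sections, up to adjoint representations. The tangent bundle of $\St(i,j)$ is $\Ad(j)-\Ad(E)$, so Atiyah duality and Theorem~\ref{thm: self duality} give
\[
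K(\OEpi)(j,i)\simeq\nat(\partial_i,\partial_j)\simeq S^{\Ad(j)}\wedge\lim_{\St(i,j)}S^{-\Sym(E)}.
\]
For $E\neq0$, the spectral theorem identifies $S^{\Sym(E)}$ with the double suspension of the nerve of the topological poset of proper nonzero subspaces of $E$. This is the predicted description. The sections are taken over the frame bundle $\St(i,j)$ of the Grassmannian, as the case $i=j$ requires.
\end{rem}

\section{Divided power modules}

We show that compact functors are classified by their modules of derivatives, with no further structure. This determines the comonad $\partial_\ast\Phi$.

\subsection{Compact functors}
Let $U:\E\to\Seq$ be the forgetful functor. A sequence is compact if its terms are compact and almost all zero. Hence $\Perf=U^{-1}(\Seq^\omega)$.

\begin{thm}\label{thm: finite}
The Nakayama transform restricts to an equivalence $\E^\omega\simeq\Perf$. Consequently $\E\simeq\mathsf{Ind}(\Perf)$.
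\end{thm}
\begin{proof}
The category $\E^\omega$ is the thick subcategory generated by the $R_V$. Each $\nu R_V=I_V$ lies in $\Perf$, since $\St(n,V)$ is a closed free $O(n)$-manifold which is empty for $n>\dim V$. By duality and the Yoneda lemma, the map
\[
\nat(R_V,R_{V'})\simeq\Sigma^\infty_+\St(V',V)\longrightarrow\nat(I_V,I_{V'})
\]
is an equivalence. Thus $\nu$ embeds $\E^\omega$ as a thick subcategory of $\Perf$.

By truncation, every object of $\Perf$ is a finite extension of objects concentrated in a single dimension $n$. Such an object is determined by its value $A\in(\s^{BO(n)})^\omega$. By Proposition~\ref{prop: nakayama} it is $\nu H_n(S^{-\chi(n)}\wedge A)$. Finally, $H_n$ preserves compact objects because $H_n(\Sigma^\infty_+O(n))=S^{n(-)}$ is compact.
\end{proof}

\subsection{The divided power comonad}
The functor $U$ is conservative and preserves limits and colimits, so it is comonadic. Its right adjoint is
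\[
\Cofree(Y)(\R^i)=\prod_j\map_{O(j)}(\Sigma^\infty_+\St(i,j),Y_j)\simeq\prod_{j\geq i}Y_j^{hO(j-i)},
\]
where $O(i)$ acts through $O(i)\times O(j-i)\subseteq O(j)$. Write $S^\chi\wedge X$ for the sequence with terms $S^{\chi(n)}\wedge X_n$. By Theorem~\ref{thm: self duality}(3), a right $K(\OEpi)$-module structure on $X$ is a $U\Cofree$-coalgebra structure on $S^\chi\wedge X$.

By \eqref{eq: atiyah}, the cofree functor on $\Sigma^\infty_+O(j)$ is a shift of $I_j$. The adjunction therefore restricts to an adjunction between $\Perf$ and $\Seq^\omega$.

\begin{definition}\label{def: dp}
Let $\Gamma$ be the comonad on $\Seq=\mathsf{Ind}(\Seq^\omega)$ associated to the $\mathsf{Ind}$-extension of
\[
U:\Perf\rightleftarrows\Seq^\omega:\Cofree.
\]
A \emph{divided power module} is a sequence $X$ together with a $\Gamma$-coalgebra structure on $S^\chi\wedge X$. We write $\DP$ for the category of these.
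\end{definition}

In other words, $\Gamma$ is the colimit-preserving comonad which agrees with $U\Cofree$ on compact objects. Its definition involves only composition of isometries, and makes no reference to Weiss calculus. The norm gives a natural map
\begin{equation}\label{eq: norm}
\bigoplus_{j\geq i}\big(S^{\Ad(j-i)}\wedge Y_j\big)_{hO(j-i)}\longrightarrow\prod_{j\geq i}Y_j^{hO(j-i)}.
\end{equation}
Its source preserves colimits. It is an equivalence for compact $Y$, since restriction from $O(j)$ to $O(j-i)$ preserves compact objects. The source of \eqref{eq: norm} is therefore $\Gamma(Y)_i$.

\begin{thm}\label{thm: comonad}
The autoequivalence $S^\chi\wedge(-)$ of $\Seq$ identifies the comonad $C=\partial_\ast\Phi$ with $\Gamma$. Thus $\mathsf{CoAlg}_C(\Seq)\simeq\DP$, and
\begin{equation}\label{eq: C}
(CX)_i\simeq\bigoplus_{j\geq i}\big(S^{\Sym(j-i)}\wedge X_j\big)_{hO(j-i)}.
\end{equation}
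\end{thm}
\begin{proof}
By Proposition~\ref{prop: nakayama}, we have $U\nu\simeq S^\chi\wedge\partial_\ast$. This functor preserves colimits, so the equivalence $\E\simeq\mathsf{Ind}(\Perf)$ of Theorem~\ref{thm: finite} identifies it with the $\mathsf{Ind}$-extension of $U|_{\Perf}$. Equivalent left adjoints have equivalent comonads. Formula \eqref{eq: C} follows from \eqref{eq: norm} and the identity
\[
\Ad(j-i)+\chi(j)-\chi(i)=\Sym(j-i)
\]
of virtual representations of $O(i)\times O(j-i)$.
\end{proof}

From now on we identify divided power modules with $C$-coalgebras.

\section{Infinite towers and comonadic descent}

In this section we prove Theorem~\ref{C}. Formal towers are coalgebras over some comonad $\widehat C$ for general reasons. The work lies in comparing it with the explicit comonad $C$.

\subsection{Formal towers}
Let $\Tow=\lim_n\poly n$, where the limit is formed along the functors $P_n$. This is a presentable stable category. Its colimits are computed levelwise, and
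\[
\map(T,T')\simeq\lim_n\nat(T_n,T'_n).
\]
The Weiss tower is a functor $P:\E\to\Tow$, with right adjoint $T\mapsto\lim_nT_n$. Setting $\partial_nT=\partial_nT_n$ defines a colimit-preserving functor $\partial_\ast:\Tow\to\Seq$. Let $\widehat\Phi$ be its right adjoint, and put $\widehat C=\partial_\ast\widehat\Phi$.

The next lemma uses the induction over the layers from \cite[Theorem 3.13]{ACClass}.

\begin{lem}\label{lem: comonadic}
The functor $\partial_\ast:\Tow\to\Seq$ is comonadic.
\end{lem}
\begin{proof}
It is conservative, since $T_n$ is a finite extension of the functors $H_k(\partial_kT)$ for $k\leq n$. Let $T^\bullet$ be a $\partial_\ast$-split cosimplicial object. Each $H_k(\partial_kT^\bullet)$ is split, so its totalization is preserved by every functor. Hence the totalization of $T_n^\bullet$ is preserved by every exact functor, in particular by each $P_m$ and $\partial_m$. The functors $\Tot T^\bullet_n$ therefore form a tower. This tower is the limit of $T^\bullet$, and $\partial_\ast$ preserves that limit. The result follows from the dual of \cite[Theorem 4.7.3.5]{HA}.
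\end{proof}

Since $P$ commutes with $\partial_\ast$, the counit $\partial_\ast\Phi\to\mathsf{id}$ has an adjoint
\[
\beta:P\Phi\longrightarrow\widehat\Phi.
\]
The comonad of a left adjoint, together with the comparison functor to its coalgebras, is functorial for functors over the base; see \cite[\S4.7.3]{HA} and \cite{Haugseng}. Thus $\partial_\ast\beta$ is a map of comonads $C\to\widehat C$. It induces a functor over $\Seq$
\[
\tow:\DP\longrightarrow\mathsf{CoAlg}_{\widehat C}(\Seq)\simeq\Tow,
\]
with $\tow(\partial_\ast F)\simeq PF$ naturally in $F$.

To study $\beta$ at a sequence $X$, we use the inverse system of $n$-polynomial functors
\begin{equation}\label{eq: Z}
Z_n(X)=\lim_mP_n\Phi(X^{>m})\simeq\fib\Big(\bigoplus_jP_n\Phi_jX_j\longrightarrow\prod_jP_n\Phi_jX_j\Big).
\end{equation}
Omitting finitely many indices $j$ does not change this system.

\begin{lem}\label{lem: criterion}
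Suppose that for each $n$ there is an $n'\geq n$ such that $Z_{n'}(X)\to Z_n(X)$ is null. Then $\beta_X$ is an equivalence.
\end{lem}
\begin{proof}
Let $T$ be a tower. Since $\Phi(X^{\leq m})$ is $m$-polynomial,
\[
\map(T,P\Phi(X^{\leq m}))\simeq\nat(T_m,\Phi(X^{\leq m}))\simeq\map(\partial_\ast T,X^{\leq m}).
\]
Thus $\beta$ is an equivalence at $X^{\leq m}$. As $\widehat\Phi X\simeq\lim_m\widehat\Phi(X^{\leq m})$, the fiber of $\map(T,\beta_X)$ is
\[
\lim_m\map(T,P\Phi(X^{>m}))\simeq\lim_n\nat(T_n,Z_n(X)).
\]
The transition maps on the right are the composites
\[
\nat(T_{n'},Z_{n'}(X))\longrightarrow\nat(T_{n'},Z_n(X))\simeq\nat(T_n,Z_n(X)).
\]
By hypothesis this system is pro-zero, so its limit vanishes.
\end{proof}

\subsection{Subquadratic derivatives}

\begin{prop}\label{prop: subquadratic}
If $X$ is subquadratic, then $\beta_X$ is an equivalence and $CX$ is subquadratic.
\end{prop}
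\begin{proof}
Fix $0<\epsilon\leq1/4$. We have $\dim\Sym(d)\geq d^2/2$. By \eqref{eq: C}, for all large $j$ and all $i\leq j$, the spectrum $\partial_i\Phi_jX_j$ has connectivity at least
\begin{equation}\label{eq: estimate}
\tfrac12(j-i)^2-\epsilon j^2.
\end{equation}
For fixed $i$ this tends to infinity with $j$. Now $P_n\Phi_jX_j(V)$ is a finite extension of the spectra $H_i(\partial_i\Phi_jX_j)(V)$ with $i\leq n$, so its connectivity also tends to infinity with $j$. The sum and product in \eqref{eq: Z} therefore agree. Hence $Z_n(X)\simeq0$ and Lemma~\ref{lem: criterion} applies.

Since $j^2\leq2i^2+2(j-i)^2$, the number \eqref{eq: estimate} is at least $-2\epsilon i^2$. Thus $(CX)_i$ is $(-2\epsilon i^2)$-connective for all large $i$.
\end{proof}

\subsection{Oriented derivatives}
For sequences of the form $\MSO\wedge Y$, we replace the connectivity estimate by a nilpotence argument. The collapse map $R_j\to\Sph$ factors through an $O(j)$-equivariant map
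\[
\varepsilon:P_2R_j\longrightarrow\Sph.
\]

\begin{lem}\label{lem: grassmannian}
If $j\geq d+2$, then the map $\MSO\wedge P_2R_j(\R^d)\to\MSO$ induced by $\varepsilon$ is null as a map of Borel $O(j)$-spectra.
\end{lem}
\begin{proof}
Let $\Gr$ be the Grassmannian of unoriented $2$-planes $L\subseteq\R^j$, with tautological bundle $\gamma$. Restricting an embedding of $\R^j$ to each plane gives a map $R_j\to\lim_{L\in\Gr}R_L$ which is compatible with the collapse maps. Its target is $2$-polynomial. Applying $P_2$ and evaluating at $\R^d$, we obtain the square in the following diagram of Borel $O(j)$-spectra:
\[
\begin{tikzcd}
P_2R_j(\R^d)\arrow[r]\arrow[d,"\varepsilon"'] & \lim_{L\in\Gr}\Sigma^\infty_+\St(L,\R^d)\arrow[d,"p"] & \\
\Sph\arrow[r,"u"] & \lim_{L\in\Gr}\Sph\arrow[r,"e"] & \lim_{L\in\Gr}S^{\Hom(L,\R^{j-2})}.
\end{tikzcd}
\]
Here $e$ is induced by the zero section. Call its target $M$. Since $d\leq j-2$, each $f\in\St(L,\R^d)$ is a nonzero element of $\Hom(L,\R^{j-2})$. The paths $t\mapsto tf$, for $t\in[0,\infty]$, give an equivariant nullhomotopy of $ep$. Hence $eu\varepsilon$ is null. It remains to show that $\MSO\wedge eu$ has an equivariant left inverse.

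By Atiyah duality, $M$ is the Thom spectrum of the virtual bundle
\[
\xi=\Hom(\gamma,\R^{j-2})-\Hom(\gamma,\gamma^\perp)
\]
of rank zero. On the Borel construction $\Gr_{hO(j)}$ we have
\[
w_1(\xi)=(j-2)w_1(\gamma)-(j-2)w_1(\gamma)-2w_1(\gamma^\perp)=0.
\]
An orientation gives a Thom class $M_{hO(j)}\to\MSO$, that is, an equivariant map $\theta:M\to\MSO$.

Nonequivariantly, $\theta eu\in\pi_0\MSO=\mathbb Z$ is the signed number of zeros of a transverse section of $\Hom(\gamma,\R^{j-2})$. Take the section which restricts the projection $\R^j\to\R^{j-2}$ to $L$. Its only zero is the kernel $L_0$ of the projection. Its derivative there is the isomorphism $\Hom(L_0,L_0^\perp)\to\Hom(L_0,\R^{j-2})$. Thus $\theta eu=\pm1$. It follows that the equivariant composite
\[
\MSO\xrightarrow{\ 1\wedge eu\ }\MSO\wedge M\xrightarrow{\ 1\wedge\theta\ }\MSO\wedge\MSO\longrightarrow\MSO
\]
is an equivalence, which provides the left inverse.
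\end{proof}

Call a map in $\E$ \emph{locally null} if its restriction to the slice category $\Vect_{/\R^d}$ is null for every $d$. The next proof is the usual argument for composites of phantom maps.

\begin{lem}\label{lem: phantom}
A composite of two locally null maps is null.
\end{lem}
\begin{proof}
The right fibration $\Vect_{/\R^d}\to\Vect$ is classified by $\St(-,\R^d)$, and $\colim_d\St(V,\R^d)$ is contractible. Hence $\colim_d\Vect_{/\R^d}\simeq\Vect$. Every $G\in\E$ is therefore the colimit of a sequence $G_d$, where $G_d$ is the left Kan extension of the restriction of $G$ to $\Vect_{/\R^d}$. This gives a cofiber sequence
\[
\bigoplus_dG_d\longrightarrow G\longrightarrow\bigoplus_d\Sigma G_d.
\]
By adjunction, a locally null map annihilates every map from a shift of $G_d$ to its source. If $f:G\to G'$ and $g:G'\to G''$ are locally null, then $f$ factors through a map $h:\bigoplus_d\Sigma G_d\to G'$, and $gh$ is null.
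\end{proof}

\begin{prop}\label{prop: oriented}
If $X=\MSO\wedge Y$, then $Z_{n+4}(X)\to Z_n(X)$ is null for every $n$. In particular, $\beta_X$ is an equivalence.
\end{prop}
\begin{proof}
Since $S^{k(-)}\wedge S^{l(-)}\simeq S^{(k+l)(-)}$, Theorem~\ref{thm: input}(4) shows that $P_nR_j\wedge P_2R_j$ is $(n+2)$-polynomial. The diagonal $R_j\to R_j\wedge R_j$, followed by the collapse of the second factor, is the identity. By the universal property of $P_{n+2}$, the tower map therefore factors $O(j)$-equivariantly as
\[
P_{n+2}R_j\longrightarrow P_nR_j\wedge P_2R_j\xrightarrow{\ 1\wedge\varepsilon\ }P_nR_j.
\]

Fix $d$ and restrict to $\Vect_{/\R^d}$. This category has a terminal object, so the restriction of $\varepsilon$ factors through the constant functor on $P_2R_j(\R^d)$. By Lemma~\ref{lem: grassmannian}, the restriction of
\[
\MSO\wedge P_{n+2}R_j\longrightarrow\MSO\wedge P_nR_j
\]
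is equivariantly null for $j\geq d+2$. Since $P_n$ preserves colimits,
\[
P_n\Phi_jX_j\simeq\big(\MSO\wedge P_nR_j\wedge S^{\Sym(j)}\wedge Y_j\big)_{hO(j)}.
\]
Hence the restriction of $P_{n+2}\Phi_jX_j\to P_n\Phi_jX_j$ is null for $j\geq d+2$. Restriction commutes with sums and products, and the indices $j<d+2$ may be omitted from \eqref{eq: Z}. So the restriction of $Z_{n+2}(X)\to Z_n(X)$ is null.

As $d$ was arbitrary, this map is locally null for every $n$. Now apply Lemmas~\ref{lem: phantom} and~\ref{lem: criterion}.
\end{proof}

\subsection{The classification of towers}

\begin{thm}\label{thm: towers}
The functor $\tow$ restricts to an equivalence from admissible divided power modules to formal towers with admissible derivatives.
\end{thm}
\begin{proof}
The sequences at which $\beta$ is an equivalence form a thick subcategory. By Propositions~\ref{prop: subquadratic} and~\ref{prop: oriented}, it contains the admissible sequences. The functor $C$ preserves colimits, so $C(\MSO\wedge Y)\simeq\MSO\wedge CY$. Together with Proposition~\ref{prop: subquadratic}, this shows that $C$ preserves admissible sequences. Thus $C\to\widehat C$ restricts to an equivalence of comonads on the admissible sequences. Passing to coalgebras and using Lemma~\ref{lem: comonadic} gives the result.
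\end{proof}

For an $\mathbb E_1$-ring spectrum $\Lambda$, the $\Lambda$-module objects of $\Tow$ are the formal towers of functors with values in $\Lambda$-modules, since $\tau_n$ and $P_n$ are computed on underlying spectra. We call the $\Lambda$-module objects of $\DP$ \emph{divided power modules with coefficients in $\Lambda$-modules}. Chain complexes over a ring $k$ are the case $\Lambda=Hk$.

\begin{cor}\label{cor: linear}
Suppose that $\Lambda$ receives a map of homotopy ring spectra from $\MSO$, as $\MSO$ and $Hk$ do. Then $\tow$ induces an equivalence
\[
\mathsf{Mod}_\Lambda(\DP)\simeq\mathsf{Mod}_\Lambda(\Tow).
\]
\end{cor}
\begin{proof}
Colimits in $\DP$ and $\Tow$ are created in $\Seq$. Hence $\tow$ preserves colimits and commutes with smashing with spectra. Every sequence $\Lambda\wedge X$ is a retract of $\MSO\wedge\Lambda\wedge X$, and every $\Lambda$-module $X$ is a retract of $\Lambda\wedge X$. On both sides, the monad $\Lambda\wedge(-)$ therefore preserves the admissible objects, and all of its modules are admissible. Now apply Theorem~\ref{thm: towers}.
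\end{proof}

In \cite[Proposition 7.2.2]{MT}, the cobar construction on $\partial_\ast F$ is compared with $\lim_nP_nF$ by a retraction. For admissible derivatives we obtain an equivalence.

\begin{cor}
If $\partial_\ast F$ is admissible, then $\mathsf{cobar}(\Phi,\partial_\ast\Phi,\partial_\ast F)\simeq\lim_nP_nF$.
\end{cor}
\begin{proof}
The cobar construction is right adjoint to $\partial_\ast:\E\to\DP$, and $\partial_\ast R_V$ is truncated, hence admissible. By Theorem~\ref{thm: towers}, the value of the cobar construction at $V$ is
\[
\map_{\DP}(\partial_\ast R_V,\partial_\ast F)\simeq\map_{\Tow}(PR_V,PF)\simeq\lim_nP_nF(V).\qedhere
\]
\end{proof}

\subsection{A tower without divided powers}
Both of our counterexamples have the following form.

\begin{ex}\label{ex: towers}
For each $j\geq1$, choose a Borel $O(j)$-spectrum $A_j$ and a class
\[
\alpha_j\in\pi_0(A_j)_{hO(j)}=\pi_0H_j(A_j)(0)=\pi_0\nat(\Sph,H_jA_j).
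\]
The functors
\[
T(\alpha)_n=\fib\Big(\Sph\xrightarrow{\ (\alpha_j)\ }\bigoplus_{j=1}^nH_jA_j\Big)
\]
form a tower $T(\alpha)$, with $\partial_0T(\alpha)=\Sph$ and $\partial_jT(\alpha)=\Sigma^{-1}A_j$ for $j\geq1$.
\end{ex}

Let $\Sym_0(j)\subseteq\Sym(j)$ be the traceless part, and let $e_j:S^0\to S^{\Sym_0(j)}$ be the inclusion of $\{0,\infty\}$.

\begin{lem}\label{lem: obstruction}
If $T(\alpha)$ lies in the essential image of $\tow$, then the class
\[
e_j\alpha_j\in\pi_0\big(S^{\Sym_0(j)}\wedge A_j\big)_{hO(j)}
\]
vanishes for all but finitely many $j$.
\end{lem}
\begin{proof}
For a tower $T$, let $\kappa_j:\partial_0T\to\partial_0\Phi_j(\partial_jT)$ be the map induced by the unit $T_j\to\Phi_j(\partial_jT)$. Suppose that $T\simeq\tow(X)$. Naturality of $\beta$ for the projection of $X$ onto its $j$-th term shows that $\kappa_j$ is the $j$-th component of the coaction
\[
X_0\longrightarrow(CX)_0=\bigoplus_j\partial_0\Phi_jX_j.
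\]
For $T=T(\alpha)$, it follows that $\kappa_j(1)=0$ for almost all $j$, where $1\in\pi_0\Sph$. We show that $\kappa_j(1)=0$ implies $e_j\alpha_j=0$.

Let $G=\fib(\alpha_j:\Sph\to H_jA_j)$. The projection $T(\alpha)_j\to G$ is an equivalence on $\partial_0$ and $\partial_j$, so we may compute $\kappa_j$ from the unit $G\to\Sigma^{-1}\Phi_jA_j$. By \eqref{eq: DI}, applying $P_{j-1}$ to this unit gives a map
\[
k:\Sph\longrightarrow(\DI_j\wedge A_j)_{hO(j)},\qquad P_0k=\kappa_j.
\]
The unit is the identity on $j$-th layers. Comparing boundary maps, we see that $k$ lifts $\pm\alpha_j$ through the first map of \eqref{eq: DI}. At the zero vector space that map is an equivalence, because $\DI_j(0)=S^0$. Hence $k$ is the class $\pm\alpha_j$ there.

Send a non-injective linear map $a:\R^j\to W$ to the traceless part of $a^\ast a$. This is a proper map, because the largest and smallest eigenvalues of $a^\ast a$ differ by $\|a\|^2$. It defines an equivariant natural transformation $q$ from $\DI_j$ to the constant functor $S^{\Sym_0(j)}$, which equals $e_j$ at $W=0$. Thus $qk=\pm e_j\alpha_j$. Since its target is constant, $qk$ factors through $P_0k=\kappa_j$.
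\end{proof}

We use the Segal conjecture, proved by Carlsson~\cite{Carlsson}, in the following form. If $Q$ is a finite $2$-group and $Y$ is a finite genuine $Q$-spectrum, then $(Y/2)^Q\to(Y/2)^{hQ}$ is an equivalence.

\begin{thm}\label{thm: segal}
There is a formal tower $T$, with each $\partial_jT$ compact in $\s^{BO(j)}$, which is not in the essential image of $\tow$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem: obstruction}, it suffices to find, for each $j=2^r$ with $r\geq1$, a compact $A_j$ and a class $\alpha_j$ with $e_j\alpha_j\neq0$. We take the other $A_j$ to be zero.

The dihedral group of order $8$ acts absolutely irreducibly on $\R^2$. Its $r$-th power therefore acts irreducibly on $(\R^2)^{\otimes r}=\R^j$, through a finite $2$-group $Q\subseteq O(j)$. An invariant symmetric endomorphism has invariant eigenspaces, so $\Sym_0(j)^Q=0$.

Put $Y=\Sigma^\infty S^{\Sym_0(j)}$. On geometric $Q$-fixed points, the class $e_j\in\pi_0(Y/2)^Q$ becomes the generator of $\pi_0(\Sph/2)$. It is thus nonzero, and by the Segal conjecture it is nonzero in $\pi_0(Y/2)^{hQ}$. Let $E_m$ be the $m$-skeleton of a model of $EQ$ of finite type. Then
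\[
(Y/2)^{hQ}\simeq\lim_m\big((E_m)_+^\vee\wedge Y/2\big)^{hQ}.
\]
The terms on the right have finite homotopy groups, so there is no $\lim^1$ term. Hence $e_j$ is nonzero at some stage $m$.

Let $B=(E_m)_+^\vee/2$, a compact Borel $Q$-spectrum. The norm is an equivalence for $B$ and for $Y\wedge B$. So the unit class in $\pi_0B^{hQ}$ defines a class $\alpha_j\in\pi_0B_{hQ}$ with $e_j\alpha_j\neq0$ in $\pi_0(Y\wedge B)_{hQ}$. Let $A_j$ be the induction of $B$ to $O(j)$. It is compact, and
\[
(A_j)_{hO(j)}\simeq B_{hQ},\qquad(Y\wedge A_j)_{hO(j)}\simeq(Y\wedge B)_{hQ},
\]
compatibly with $e_j$.
\end{proof}

\section{Convergent functors}

It remains to compare formal towers with functors. In this section we prove Theorem~\ref{D}.

\subsection{Linearly bounded derivatives}

\begin{lem}\label{lem: realize}
If a formal tower $T$ has linearly bounded derivatives, then the counit $P(\lim_kT_k)\to T$ is an equivalence.
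\end{lem}
\begin{proof}
Choose $\rho\geq0$ and $n_0$ such that $\partial_kT$ is $(-\rho k)$-connective for $k>n_0$. Let $n\geq n_0$ and $\dim V\geq\rho$. For $k>n$, the layer $H_k(\partial_kT)(V)$ has connectivity at least
\[
k(\dim V-\rho)\geq(n+1)(\dim V-\rho).
\]
The right-hand bound then holds for $\fib(T_k\to T_n)(V)$. A sequential limit lowers connectivity by at most one. By Lemma~\ref{lem: agreement}, $P_n$ annihilates the fiber of $\lim_kT_k\to T_n$. So the counit is an equivalence at every level $n\geq n_0$, and hence at every level.
\end{proof}

\begin{thm}\label{thm: convergent}
The functor $\partial_\ast:\E\to\DP$ restricts to an equivalence from convergent functors with linearly bounded derivatives to linearly bounded divided power modules.
\end{thm}
\begin{proof}
By Lemma~\ref{lem: realize}, the functor $\lim$ is fully faithful on towers with linearly bounded derivatives, and preserves their derivatives. Its essential image consists of the convergent functors with linearly bounded derivatives, and its inverse is $P\simeq\tow\circ\partial_\ast$. Linearly bounded sequences are subquadratic, so $\tow$ is an equivalence on the linearly bounded objects by Theorem~\ref{thm: towers}. The result follows.
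\end{proof}

\subsection{Optimality of the linear bound}
Given $c:\mathbb N\to\mathbb Z$, call a sequence $X$ \emph{$c$-connective} if $X_n$ is $c(n)$-connective for every $n$.

\begin{thm}\label{thm: sharp}
The following conditions on $c$ are equivalent.
\begin{enumerate}
\item We have $\liminf_nc(n)/n>-\infty$.
\item The functor $\partial_\ast$ is an equivalence from convergent functors with $c$-connective derivatives to $c$-connective divided power modules.
\item Every $c$-connective divided power module is equivalent to $\partial_\ast F$ for some $F\in\E$.
\item Every formal tower with $c$-connective derivatives is the Weiss tower of some $F\in\E$.
\end{enumerate}
\end{thm}
\begin{proof}
If (1) holds, then $c$-connective sequences are linearly bounded. So (2) follows from Theorem~\ref{thm: convergent}, and (4) from Lemma~\ref{lem: realize}. Clearly (2) implies (3). We assume that (1) fails and disprove (3) and (4).

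There are an infinite set $J$ of positive integers and integers $a_j\geq0$, tending to infinity along $J$, such that $-ja_j-1\geq c(j)$ for $j\in J$. For $j\in J$, let $A_j=\Sigma^{-ja_j}H\mathbb F_2$ with trivial action, and put $A_j=0$ otherwise. Since $H^\ast(BO(j);\mathbb F_2)$ is polynomial on $w_1,\dots,w_j$, we can choose for $j\in J$ a class
\[
\alpha_j\in\pi_0(A_j)_{hO(j)}=H_{ja_j}(BO(j);\mathbb F_2)\qquad\text{with}\qquad\langle w_j^{a_j},\alpha_j\rangle=1.
\]
Let $T=T(\alpha)$ be the tower of Example~\ref{ex: towers}.

Suppose that $T\simeq PF$. The class $1\in\pi_0T_0=\colim_d\pi_0F(\R^d)$ comes from $\pi_0F(\R^d)$ for some $d$. It then lifts to $\pi_0T_n(\R^d)$ for every $n$. Hence every $\alpha_j$ maps to zero in $\pi_0H_j(A_j)(\R^d)$. Under the Thom isomorphism, the image of $\alpha_j$ is the cap product $w_j^d\cap\alpha_j$. This is nonzero as soon as $a_j\geq d$, a contradiction.

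The sequence $\partial_\ast T$ is the sum of a truncated sequence and a sequence of $H\mathbb F_2$-modules, so it is admissible. By Theorem~\ref{thm: towers}, we have $T\simeq\tow(X)$ for a divided power module $X$. If $X\simeq\partial_\ast F$, then $T\simeq PF$, which we have excluded. Finally, $X_j$ is $c(j)$-connective for $j\geq1$. Suspending $X$ and $T$ a total of $\max(0,c(0))$ times gives counterexamples to (3) and (4).
\end{proof}

\end{document}
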